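\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{sled}{Corollary}
\newtheorem{usl}{Condition}
\newtheorem{problem}{Problem}

\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

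\begin{document}

\begin{center}
\Large Finite basis property up to nilpotents\\
for multilinear forms in positive characteristic
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider systems of multilinear relations between finitely many forms of
arbitrary degrees over a field of characteristic $p>0$. Every such system
contains one finite subsystem which, for all $n$ simultaneously, implies a
power of each relation modulo the polynomials alternating in $n+1$ variables.
Equivalently, Draisma's topological noetherianity theorem for multilinear
relations extends from vector spaces to all objects of the category
$\Ver_{p^\infty}$.
\end{abstract}

\section{Introduction}\label{s:0}

This paper is concerned with Specht's problem for forms, as stated by
Shchigolev~\cite{Sh}. We begin with the notation. Let $K$ be a field of
characteristic $p>0$, let $G(r)$ be the symmetric group of degree $r$, and put
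$a_r=\sum_{\sigma\in G(r)}\sgn(\sigma)\sigma$. Fix positive integers
$d_1,\ldots,d_k$. Let $A$ be the polynomial algebra over $K$ in the symbols
$f_j(x_{t_1},\ldots,x_{t_{d_j}})$, and let $A_r$ be the span of the monomials
in which each of $x_1,\ldots,x_r$ occurs once and no other variable occurs.
A {\it system} is a subset of $\bigcup_rA_r$. Its {\it consequences} are
obtained by renaming variables, multiplying by multilinear polynomials in new
variables and taking linear combinations. The {\it power} $g^m$ of $g\in A_r$
is the product of $m$ copies of $g$ in disjoint sets of variables.

\begin{problem}[\cite{Sh}]\label{p:1}
Does every system follow from a finite subsystem?
\end{problem}

In current terminology this is the noetherianity problem for finitely
generated twisted commutative algebras. In~\cite{Sh} a finite basis is found
for the relations defining certain families $D^{\lambda+(i^n)}$ of irreducible
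representations. The number of rows $n$ is fixed there. Fixing it amounts to
imposing the system
$$
\Alt_n=\{a_{n+1}g: g\in A_r,\ r>n\}.
$$
Indeed, by De~Concini and Procesi~\cite{DP}, the annihilator of
$(K^n)^{\ot r}$ in $KG(r)$ is generated by $a_{n+1}$ for $r>n$.

We treat arbitrary systems, forms of arbitrary degrees and all $n$ at once, at
the price of passing to powers.

\begin{teo}\label{t:1}
Every system $\Sigma$ has a finite subsystem $\Sigma_0$ with the following
property: for every $n$ and every $g\in\Sigma$, some power of $g$ is a
consequence of $\Sigma_0\cup\Alt_n$.
\end{teo}

The essential point is that $\Sigma_0$ does not depend on $n$. The theorem has
a geometric form. A {\it point} in a $K$-linear symmetric monoidal category is
an object $V$ with morphisms $\omega_j:\one\to V^{\ot d_j}$, $j=1,\ldots,k$,
which we view as forms on $V^*$. At a point $x$, each $g\in A_r$ has a value
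$g(x):\one\to V^{\ot r}$. We call $x$ a {\it solution} of $\Sigma$ if $g(x)=0$
for all $g\in\Sigma$. Let $\Ver_{p^\infty}=\bigcup_l\Ver_{p^l}$ be the union
of the Verlinde categories of~\cite{BEO,C1}.

\begin{teo}\label{t:2}
Let $K$ be algebraically closed. Every system has a finite subsystem with the
same solutions in $\Ver_{p^\infty}$.
\end{teo}

Let us compare this with earlier work. For solutions in vector spaces,
Theorem~\ref{t:2} follows from Draisma's theorem~\cite{Dr}, which also covers
relations that are not multilinear. In characteristic zero, Snowden~\cite{Sn}
used superspaces to prove that every system is finitely based up to powers,
even without $\Alt_n$. In characteristic $p$, Ganapathy~\cite{G1,G2} showed
that the analog of Problem~\ref{p:1} for $GL$-algebras has a negative answer.

Theorem~\ref{t:1} cannot be read off from solutions in vector spaces. For
example, let $p$ be odd and consider
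$$
\sum_{\sigma\in G(p-1)}f(x_{\sigma(1)},y_1)\cdots f(x_{\sigma(p-1)},y_{p-1}).
$$
On a vector space this relation forces $f=0$. It holds, however, together with
$\Alt_2$, for the nonzero invariant form on the image in $\Ver_p$ of the
natural $SL_2$-module. So no power of $f$ follows from it. The same example
shows why Draisma's proof is not available: it substitutes fixed vectors into
a relation, whereas a form in $\Ver_{p^\infty}$ may vanish on all vectors
without being zero.

We follow instead the ultraproduct approach of Erman, Sam and
Snowden~\cite{ESS} to the small subalgebras of Ananyan and Hochster~\cite{AH}.
In Section~\ref{s:2} we show that an algebra of ``bounded tensors'' is free,
provided the ambient category satisfies Condition~\ref{usl:1}. In
Section~\ref{s:3} this condition is verified for ultraproducts of Verlinde
categories. Section~\ref{s:4} contains the Nullstellensatz linking the two
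theorems. It relies on the recent theorem~\cite{OAI,CF} that finite symmetric
tensor categories fibre over $\Ver_{p^\infty}$, which is not needed for
Theorem~\ref{t:2}. Both theorems are proved in Section~\ref{s:5}. We do not
decide Problem~\ref{p:1} itself, nor whether $\Alt_n$ can be omitted from
Theorem~\ref{t:1}.

\section{Preliminaries}\label{s:1}

All monoidal categories and functors are symmetric and linear over a field of
characteristic $p$, denoted by $K$ in this section and the next. By a
{\it tensor category} we mean an essentially small rigid abelian category with
simple unit $\one$. Its objects need not have finite length. A {\it tensor
functor} is an exact monoidal functor; it is automatically faithful. The tensor
product is exact in a tensor category $\cA$ and in $\Ind\cA$.

Given an epimorphism $\pi:Z'\to Z$ and a morphism $\varphi:Y\to Z$ in $\cA$,
there are an epimorphism $u:U\to\one$ and a morphism
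$\tilde\varphi:U\ot Y\to Z'$ such that
\begin{equation}\label{eq:1}
\pi\tilde\varphi=u\ot\varphi .
\end{equation}
To see this, pull back $Z'\ot Y^*\to Z\ot Y^*$ along $\one\to Z\ot Y^*$. By
taking tensor products, one $u$ can be used for finitely many pairs
$(\pi,\varphi)$.

An essentially small additive rigid category $\cD$ is {\it integral} if
$\one\ne0$ and tensor products of nonzero morphisms are nonzero. We use the
following construction of O'Sullivan~\cite{OS}. An additive presheaf $M$ on
$\cD$ is {\it torsion} if each $m\in M(Z)$ is killed by $u\ot1_Z$ for some
nonzero $u:U\to\one$. Torsion presheaves form a localizing subcategory. It is
stable under all functors $\Tor_i(-,L)$ for the convolution product, since $L$
has a resolution by sums of representable presheaves, and representable
presheaves are rigid. Hence the quotient $\cB=\cB(\cD)$ is a closed monoidal
Grothendieck category. The definition gives at once:
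\begin{enumerate}
\item The functor $\cD\to\cB$ is faithful, and its image generates $\cB$.
\item The unit of $\cB$ is simple.
\item If $\varphi$ is a morphism in $\cB$ between objects of $\cD$, then
$u\ot\varphi$ comes from $\cD$ for some nonzero $u:U\to\one$ of $\cD$.
\end{enumerate}
By the second property, tensoring with a nonzero rigid object is faithful as
well as exact. Also, a rigid object $Z$ is not a directed union of proper
subobjects, as one sees from $\one\to Z\ot Z^*$. So it is a quotient of an
object of $\cD$.

\begin{lemma}\label{l:1}
Let $0\to N'\to N\to N''\to0$ be exact in $\cB$ with $N''$ rigid. Then $N'$ is
rigid if and only if $N$ is. A monomorphism between rigid objects has rigid
cokernel if and only if its dual is an epimorphism.
\end{lemma}

\begin{proof}
Write $[-,-]$ for the internal Hom. An object $N$ is rigid if and only if
$c_N:[N,\one]\ot L\to[N,L]$ is invertible for all $L$. Since $\cB$ has flat
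generators, $[-,I]$ is exact for injective $I$. Embed $L$ in such an $I$. As
$[N'',-]$ is exact, the snake lemma shows that
$0\to[N'',L]\to[N,L]\to[N',L]\to0$ is exact. Compare this with the same
sequence for $\one$, tensored by $L$. We find that $c_N$ is invertible exactly
when $c_{N'}$ is. We have also shown that duality preserves short exact
sequences of rigid objects, and the second assertion follows.
\end{proof}

The next lemma is a version of Cramer's rule; compare~\cite{OS} for
characteristic zero.

\begin{lemma}\label{l:2}
Let $f:Z\to Z'$ be a morphism between rigid objects of $\cB$. Suppose that
$af^{\ot m}=0$ for some nonzero $a\in KG(m)$. Then the kernel, image and
cokernel of $f$ are rigid.
\end{lemma}

\begin{proof}
Take $m$ minimal. After multiplying $a$ by a permutation, its part $a'$
supported on $G(m-1)$ is nonzero. Then $\delta=a'f^{\ot(m-1)}\ne0$. If
$\sigma(m)\ne m$, the last input and the last output of $\sigma f^{\ot m}$ lie
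on different strands, so this morphism has the form
$(1\ot f)g_\sigma(1\ot f)$. Hence $\delta\ot f$ has this form too. Moving the
first $m-1$ outputs to the source by duality, we get a nonzero $u:U\to\one$,
with $U$ rigid, and $g:U\ot Z'\to Z$ such that
$$
u\ot f=fg(1_U\ot f).
$$
Let $\pi:Z'\to C$ be the cokernel of $f$. Then $u\ot1-fg$ induces
$s:U\ot C\to Z'$ with $\pi s=u\ot1_C$. Thus the morphism $u^*\ot1$ from the
arrow $c_C$ to the arrow $c_{U\ot C}=U^*\ot c_C$ factors through the invertible
arrow $c_{Z'}$. If $E$ is the kernel or cokernel of $c_C$, it follows that
$u^*\ot1_E=0$, and so $u\ot1_E=0$. As $u$ is an epimorphism, $E=0$. Therefore
$C$ is rigid. Lemma~\ref{l:1} gives the rest.
\end{proof}

Call a rigid object $Z$ {\it bounded} if some nonzero element of some $KG(m)$
annihilates $Z^{\ot m}$.

\begin{lemma}\label{l:3}
Bounded objects of $\cB$ have finite length. They are closed under
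subquotients, duals, tensor products and extensions.
\end{lemma}

\begin{proof}
Let $Z^{\ot m}$ have a nonzero annihilator. By Lemma~\ref{l:2}, images in $Z$
of objects of $\cD$ are rigid, and so is the quotient of one such image by
another. All of them are bounded. A chain of such images cannot have $m$
nonzero factors $L_1,\ldots,L_m$. Otherwise the associated graded object of
$Z^{\ot m}$ would contain the faithful $KG(m)$-module
$\bigoplus_\sigma L_{\sigma(1)}\ot\cdots\ot L_{\sigma(m)}$. Every subobject of
$Z$ is a directed union of such images, and hence is one of them. This settles
length and subquotients. The case of duals is clear.

Let $c_r(Z)$ be the dimension of the image of $KG(r)$ in $\End(Z^{\ot r})$.
Latyshev's argument~\cite{La} gives $c_r(Z)\le(m-1)^{2r}$. Namely, the relation
rewrites any permutation with a decreasing subsequence of length $m$ through
lexicographically smaller ones, and at most $(m-1)^{2r}$ permutations have no
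such subsequence. Thus boundedness is equivalent to an exponential bound on
$c_r$. Such a bound is inherited by tensor products and direct sums.

Let $Z$ be an extension of bounded objects $Z'$ and $Z''$. It is rigid by
Lemma~\ref{l:1}. The annihilator $I_r$ of $(Z'\oplus Z'')^{\ot r}$ has
codimension at most $C^r$ for a constant $C$, and $I_r^{r+1}$ kills
$Z^{\ot r}$. If $Z$ is not bounded, every $I_r$ is nilpotent, so all
irreducible $KG(r)$-modules have dimension at most $C^r$. But the Specht module
of the $p$-core $((p-1)s,\ldots,2(p-1),p-1)$ is irreducible. Here
$r=(p-1)s(s+1)/2$, and by the hook formula the dimension is at least
$r!/(ps)^r$. This is a contradiction for large $s$.
\end{proof}

Let $\cA$ be a tensor category and $S$ a commutative algebra in $\Ind\cA$. By
an {\it element} of $S$ we mean a morphism $Z\to S$ with $Z\in\cA$. We call
$S\ne0$ a {\it domain} if products of nonzero elements are nonzero. As in
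ordinary commutative algebra, for any multiplicative set of nonzero elements
there is an ideal maximal among those avoiding it, and the quotient is a
domain.

If $S$ is a domain, the free modules $Z\ot S$, $Z\in\cA$, form an integral
category $\cD_S$. Put $\cB_S=\cB(\cD_S)$. A nonzero element $Z\to S$ becomes a
nonzero morphism $Z\to\one$ in $\cB_S$. The functor $\cA\to\cB_S$ is faithful.
It is also exact. Indeed, for a short exact sequence $E$ in $\cA$,
formula~(\ref{eq:1}) gives $u\ne0$ such that $u\ot1:U\ot E\to E$ is homotopic to
zero. Then $u$ kills the homology of $E$ in $\cB_S$, so this homology vanishes.
In particular, taking $S=\one$, we see that Lemma~\ref{l:3} holds in $\cA$.

\begin{lemma}\label{l:4}
For any $V\in\cA$ there is a domain $S$ with the following property. Let
$h:Z\to V$ be a morphism of $\cB_S$ with $Z$ rigid, and suppose that $vh=0$ for
all $v:V\to\one$. Then $\im h$ is bounded and $\Coker h$ is rigid.
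\end{lemma}

\begin{proof}
Put $s_m=\sum_{\sigma\in G(m)}\sigma$. Let $S$ be a domain and $h:Z\to V$ a
morphism of $\cD_S$ with $s_mh^{\ot m}\ne0$ for all $m$. View $h$ as an element
of $S\ot\Sym V$. Since $s_m$ factors through $\Sym^mV$, the elements $uh^m$,
where $u$ is a nonzero element of $S$, are nonzero. Factoring out an ideal
maximal among those avoiding them, we obtain a domain $S'\supset S$. The
element $V\to S'$ is a morphism $v:V\to\one$ of $\cD_{S'}$ with $vh\ne0$.

Starting from $\one$, repeat this step transfinitely until, for every
$h:Z\to V$ in $\cD_S$, either some $s_mh^{\ot m}$ is zero or some $vh$ is
nonzero. Any $h$ as in the statement has the same image as a morphism of
$\cD_S$. So Lemma~\ref{l:2} applies, and some $s_m$ kills $(\im h)^{\ot m}$.
\end{proof}

\section{The algebra of bounded tensors}\label{s:2}

Fix a tensor category $\cA$, an object $V$ and an integer $r\ge0$. A
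{\it graded object} is a family $N=(N_D)$ indexed by the subsets $D$ of
$[r]=\{1,\ldots,r\}$. We put
$(N\ot N')_D=\bigoplus_{B\subset D}N_B\ot N'_{D\setminus B}$. The objects
$T_D=V^{\ot D}$ form a commutative graded algebra $T$. The subscript $+$ will
denote the part with $D\ne\varnothing$. We order the subsets of $[r]$ totally,
refining inclusion.

For $r>0$ let $T'$ be the analogous algebra for $[r-1]$. A $T$-module $N$
consists of two $T'$-modules, $N^0_D=N_D$ and $N^1_D=N_{D\cup\{r\}}$, and a
$T'$-homomorphism $N^0\ot V\to N^1$. Denote its cokernel by $H_0N$ and its
kernel by $H_1N$. We define {\it coherent} modules by induction. For $r=0$
these are the bounded objects. For $r>0$ we require $N^0$, $H_0N$ and $H_1N$ to
be coherent $T'$-modules.

Three facts follow directly by induction. The module $M\ot T$ is coherent for
every bounded graded object $M$. Coherence is preserved by tensoring with a
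bounded object. If $N$ is coherent, then $N/T_+N$ is bounded.

\begin{lemma}\label{l:5}
Kernels and cokernels of homomorphisms between coherent modules are coherent.
\end{lemma}

\begin{proof}
Coherence is preserved and reflected by $\cA\to\cB_S$. So we may work in the
category $\cB_S$ of Lemma~\ref{l:4}. We prove two statements by induction.
\begin{itemize}
\item[$(\mathrm a_r)$] Coherent $T$-modules have rigid components and are
closed under kernels, cokernels and extensions.
\item[$(\mathrm b_r)$] If $M$ and $N$ are coherent, then any homomorphism
$\varphi:M\to N\ot V$ has coherent kernel, and its cokernel has rigid
components.
\end{itemize}
Statement $(\mathrm a_0)$ is Lemma~\ref{l:3}.

$(\mathrm a_r)\Rightarrow(\mathrm b_r)$. Attach to $M$ the sequence of lengths
of the components of $M/T_+M$. For a proper coherent submodule this sequence is
lexicographically smaller, as one sees at the first $D$ where the two modules
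differ. We use induction on this sequence.

Suppose that $\psi=(1\ot v)\varphi\ne0$ for some $v:V\to\one$. Then
$M_1=\Ker\psi$ is a proper coherent submodule containing $\Ker\varphi$. By
induction $\Ker\varphi$ is coherent and $C=\Coker(\varphi|_{M_1})$ has rigid
components. The composite $M/M_1\to C\to N$ is a monomorphism with coherent
cokernel. Its componentwise dual is therefore an epimorphism, and hence so is
the dual of $M/M_1\to C$. By Lemma~\ref{l:1} the cokernel of $M/M_1\to C$,
which is $\Coker\varphi$, has rigid components.

If there is no such $v$, apply Lemma~\ref{l:4} to the morphism
$\bigoplus_DM_D\ot N_D^*\to V$ given by $\varphi$. Its image $V_0$ is bounded,
$V/V_0$ is rigid, and $\varphi$ factors through the coherent module
$N\ot V_0$. Both claims now follow from $(\mathrm a_r)$ and Lemma~\ref{l:1}.

$(\mathrm a_{r-1}),(\mathrm b_{r-1})\Rightarrow(\mathrm a_r)$. Let $N$ be
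coherent. The module $N^1$ is an extension of $H_0N$ by the cokernel of
$H_1N\to N^0\ot V$, so it has rigid components. A short exact sequence
$0\to I\to N\to C\to0$ of $T$-modules yields an exact sequence
\begin{equation}\label{eq:2}
0\to H_1I\to H_1N\to H_1C\to H_0I\to H_0N\to H_0C\to0 .
\end{equation}
Hence, if two terms of a short exact sequence are coherent, so is the third. It
remains to show that the image $I$ of a homomorphism $M\to N$ of coherent
modules is coherent. Put $C=N/I$. The modules $I^0$ and $C^0$ are coherent.

Call a $T'$-module {\it tame} if every homomorphism into it from a coherent
module has coherent kernel. By $(\mathrm a_{r-1})$, coherent modules are tame,
and tameness passes to submodules, extensions and quotients by coherent
submodules. By $(\mathrm b_{r-1})$, the module $H_1C\subset C^0\ot V$ is tame.
Now~(\ref{eq:2}) shows that $H_1I$ is coherent and $H_0I$ is tame. Being a
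quotient of $H_0M$, the module $H_0I$ is coherent.
\end{proof}

For the rest of this section we assume

\begin{usl}\label{usl:1}
The object $V$ is injective. For any bounded $M$, $F$ and any $j\ge1$, each
class in $\Ext^j_{\cA}(M,F)$ is killed by some epimorphism $M'\to M$ with $M'$
bounded.
\end{usl}

\begin{lemma}\label{l:6}
Every coherent module is generated by a bounded graded subobject.
\end{lemma}

\begin{proof}
Call an object $F\in\cA$ {\it good} if the second sentence of
Condition~\ref{usl:1} holds for $F$ and all bounded $M$. Bounded objects and
injective objects are good. By the long exact sequence, good objects are closed
under extensions and under cokernels of monomorphisms.

We claim that the components of a coherent module $N$ are good. Use descending
induction on the first $D$ with $N_D\ne0$. The object $N_D$ is bounded. Placing
it in degree $D$, we get a homomorphism $N_D\ot T\to N$. Its kernel and
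cokernel are coherent and begin later than $D$. Each component of $N_D\ot T$ is
bounded or injective. The claim follows.

Now suppose that a submodule $N'$, generated by a bounded subobject, agrees
with $N$ before $D$. It is coherent by Lemma~\ref{l:5}. So $N'_D$ is good and
$N_D/N'_D$ is bounded. Killing the class of $N_D$ in $\Ext^1(N_D/N'_D,N'_D)$,
we find a bounded subobject of $N_D$ that maps onto $N_D/N'_D$. Add it to the
generators and continue.
\end{proof}

Let $R_D\in\Ind\cA$ be the union of all bounded subobjects of $T_D$. These
objects form a subalgebra $R\subset T$. Put $R^{(m)}=R_+^m/R_+^{m+1}$ and
$Q=R^{(1)}$. For a partition $\pi$ of a set $D$ into nonempty blocks, put
$Q_\pi=\bigotimes_{B\in\pi}Q_B$.

\begin{teo}\label{t:3}
Under Condition~\ref{usl:1}, multiplication gives isomorphisms
$$
\bigoplus_\pi Q_\pi\longrightarrow R^{(m)}_D ,
$$
where $\pi$ runs over the partitions of $D$ into $m$ blocks.
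\end{teo}

\begin{proof}
We first show that $T$ is flat over $R$, in the spirit of~\cite{DS}. Let
$M\subset R_+$ be bounded. By Lemmas~\ref{l:5} and~\ref{l:6}, the kernel of
$M\ot T\to T$ is generated by a bounded subobject $Y$. A morphism from a
bounded object $Z$ to $M_B\ot T_{B'}$ corresponds to a morphism
$M_B^*\ot Z\to T_{B'}$, which has bounded image. Hence $Y\subset M\ot R$. The
map $M\ot R\to R_+\ot_RT$ factors through the multiplication $M\ot R\to R_+$,
so it kills $Y$. Thus the whole kernel of $M\ot T\to T$ maps to zero in
$R_+\ot_RT$. Taking the union over $M$, we see that $R_+\ot_RT\to T$ is a
monomorphism, that is, $\Tor_1^R(\one,T)=0$. Every $R$-module has a finite
filtration whose factors $Z$ are killed by $R_+$, and
$\Tor_1^R(Z,T)=Z\ot\Tor_1^R(\one,T)$. So $T$ is flat.

Put $J=R_+T$ and $\bar T=T/J$. Flatness gives $J^m=R_+^m\ot_RT$, whence
\begin{equation}\label{eq:3}
J^m/J^{m+1}=R^{(m)}\ot\bar T,\qquad J/T_+J=Q .
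\end{equation}
The rest is a multilinear form of Chevalley's argument for invariants of
reflection groups. Fix $i\in D$ and write $T_D=V\ot T_{D\setminus i}$. Only one
factor of a product involves $i$, so $(R_+^m)_D$ lies in
$V\ot(J^{m-1})_{D\setminus i}$. By~(\ref{eq:3}) we obtain morphisms
$$
\bigoplus_{i\in B\subset D}Q_B\ot R^{(m-1)}_{D\setminus B}
\longrightarrow R^{(m)}_D\longrightarrow
\bigoplus_{i\in B\subset D}V\ot\bar T_{B\setminus i}\ot
R^{(m-1)}_{D\setminus B}.
$$
The first is an epimorphism. The composite is the direct sum of the maps
induced by $Q_B\to T_B/(V\ot J_{B\setminus i})$. These are monomorphisms,
because $V\ot J_{B\setminus i}\subset(T_+J)_B$ and $Q=J/T_+J$. So the first
morphism is invertible, and induction on $m$ finishes the proof.
\end{proof}

\section{Verlinde categories}\label{s:3}

In this section $K$ is algebraically closed and $\cV_l=\Ver_{p^l}$. We write
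$L(a)$, $\nabla(a)$ and $T(a)$ for the simple, induced and indecomposable
tilting $SL_2$-modules of highest weight $a$, and $W^{(1)}$ for the Frobenius
twist. Put $P(b)=T(2p-2-b)$ for $0\le b<p$. We need the following properties of
the finite tensor categories $\cV_1\subset\cV_2\subset\cdots$; see
\cite[Theorems~1.3 and~4.42]{BEO} and \cite[Theorem~1]{N}.
\begin{enumerate}
\item The modules $W$ such that $W\ot L(p^{l-1}-1)$ is tilting form a monoidal
category, which contains all modules with weights at most $p^{l-1}$. There is a
monoidal functor $W\mapsto W^{[l]}$ from it to $\cV_l$. It preserves short
exact sequences, and $(W^{(1)})^{[l+1]}\cong W^{[l]}$ naturally.
\item The simple objects of $\cV_l$ are the products
$L(b_1)^{[1]}\ot\cdots\ot L(b_l)^{[l]}$ with $0\le b_i<p$ and $b_1\ne p-1$.
They are pairwise nonisomorphic.
\item The indecomposable injective objects of $\cV_l$ are the $T(a)^{[l]}$ with
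$p^{l-1}-1\le a\le p^l-2$. If $I$ is the injective hull of a simple object $M$
in $\cV_{l-1}$, then $P(b)^{[l]}\ot I$ is the injective hull of
$L(b)^{[l]}\ot M$ in $\cV_l$.
\item The morphisms between images of tilting modules are the
$SL_2$-homomorphisms modulo the tensor ideal generated by $T(p^l-1)$.
\end{enumerate}
Put $E_l^j(M)=\Ext^j_{\cV_l}(\one,M)$. Tensoring an injective resolution of
$M\in\cV_{l-1}$ with $P(b)^{[l]}$ and using property~3, we get
\begin{equation}\label{eq:4}
E^j_l(P(b)^{[l]}\ot M)=0\quad(b\ne0),\qquad
E^j_{l-1}(M)\cong E^j_l(P(0)^{[l]}\ot M).
\end{equation}
The isomorphism is induced by $\cV_{l-1}\subset\cV_l$ and $\one\to P(0)$.

\begin{lemma}\label{l:7}
For any $a>0$ and $j\ge0$ there is $c$ such that, for all $l>c$ and all
$M\in\cV_{l-c}$, we have $E_l^j(\nabla(a)^{[l]}\ot M)=0$, and the natural map
$E^j_{l-1}(M)\to E^j_l(M)$ is bijective.
\end{lemma}

\begin{proof}
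We have $\nabla(pm+p-1)=P(p-1)\ot\nabla(m)^{(1)}$ by \cite[II.3.19]{J}. For
$b\le p-2$, the module $P(b)$ is a summand of $L(p-1-b)\ot P(p-1)$. So
$P(b)\ot\nabla(m)^{(1)}$ has a good filtration, and its character gives the
well-known exact sequence
\begin{equation}\label{eq:5}
0\to\nabla(pm+b)\to P(b)\ot\nabla(m)^{(1)}\to\nabla(pm+2p-2-b)\to0 .
\end{equation}
We prove the vanishing by induction on $j$ and, for fixed $j$, on $a=pm+b$. For
$b=p-1$ use~(\ref{eq:4}). Otherwise apply $E_l^*((-)^{[l]}\ot M)$
to~(\ref{eq:5}). For large $c$ the last term has no cohomology in degree $j-1$,
by induction. If $b\ne0$, the middle term has no cohomology at all. If $b=0$,
its cohomology in degree $j$ is $E^j_{l-1}(\nabla(m)^{[l-1]}\ot M)$, which
vanishes by induction since $0<m<a$.

The second assertion follows from~(\ref{eq:4}), from~(\ref{eq:5}) with
$m=b=0$, and from the vanishing for $a=2p-2$.
\end{proof}

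Fix a nonprincipal ultrafilter on $\mathbb N$; the words ``almost all'' refer
to it. Let $\KK$ be the ultrapower of $K$. Fix integers $\nu_i\to\infty$. A
{\it level} is an element $\mu=(\mu_i)$ of the ultrapower of $\mathbb N$ with
$\mu\le\nu$. Let $\cA_\mu$ be the ultraproduct of the categories
$\cV_{\mu_i}$, and put $\cA=\cA_\nu$. These are tensor categories over $\KK$,
to which we apply the preceding sections with $\KK$ as ground field. They have
enough injectives, and their $\Ext$ groups are the ultraproducts of the $\Ext$
groups of the factors.

An $SL_2$-module over $\KK$ is an ultraproduct of modules over $K$ with bounded
weights and dimension. So each infinite level $\mu$ gives a tensor functor
$W\mapsto W^{[\mu]}$ from $\Rep_\KK SL_2$ to $\cA_\mu$; compare~\cite{CEH}.
Given a finite level $\mu_0$ and infinite levels $\mu_1,\ldots,\mu_s$, the
universal property of Deligne's product~\cite[\S5]{De} yields a tensor functor
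\begin{equation}\label{eq:6}
\begin{gathered}
\Psi:\Ver_{p^{\mu_0}}(\KK)\boxtimes(\Rep_\KK SL_2)^{\boxtimes s}\to\cA,\\
M\boxtimes W_1\boxtimes\cdots\boxtimes W_s\mapsto
M\ot W_1^{[\mu_1]}\ot\cdots\ot W_s^{[\mu_s]} .
\end{gathered}
\end{equation}
Its values are bounded.

\begin{lemma}\label{l:8}
Any finite set of bounded objects of $\cA$ lies in the essential image of a
fully faithful functor of the form~{\rm(\ref{eq:6})}. Every injective
$V\in\cA$ satisfies Condition~\ref{usl:1}.
\end{lemma}

\begin{proof}
A simple object $Z$ of $\cA$ is an ultraproduct of simple objects. So it has a
digit $b_\mu$ at each level. Suppose that infinitely many digits are nonzero.
Then for any $m$ we can write
$Z=Z'\ot W_1^{[\lambda_1]}\ot\cdots\ot W_m^{[\lambda_m]}$ with infinite
$\lambda_t$ and $\dim W_t\ge2$. The maps
$\End(X)\ot_\KK\End(Y)\to\End(X\ot Y)$ are injective. Hence $\KK G(m)$ acts on
$Z^{\ot m}$ diagonally through a subalgebra of $\End(Z^{\ot m})$ that embeds in
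$\End(Z'^{\ot m})\ot\End_\KK(W^{\ot m})$, where $W=W_1\ot\cdots\ot W_m$. As
$\dim W\ge m$, the permutations are linearly independent on $W^{\ot m}$, and
therefore on $Z^{\ot m}$. Thus $Z$ is not bounded.

Consequently, the composition factors of the given bounded objects have nonzero
digits at only finitely many levels. Choose $\mu_0<\mu_1<\cdots<\mu_s=\nu$,
with $\mu_0$ finite and all differences infinite, so that each of these levels
has the form $\mu_q-c$ with $c$ a nonnegative integer. For $t\ge0$ let
$\Psi_t:\cS_t\to\cA$ be the functor~(\ref{eq:6}) for the levels
$\mu_0+t,\ldots,\mu_{s-1}+t,\nu$. Embed $\cS_t$ in $\cS_{t+1}$ by the inclusion
on the first factor, the identity on the last, and the Frobenius twist on the
others. These embeddings are full, and we get a tensor functor
$\cS=\bigcup_t\cS_t\to\cA$. We claim that it is bijective on $\Ext^j$ for all
$j\ge0$.

Let $\cS^q$ be the part of $\cS$ formed by the factors with indices
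$0,\ldots,q$. Put $\cA^q=\bigcup_t\cA_{\mu_q+t}$ for $q<s$, and $\cA^s=\cA$. We
prove the claim for $\cS^q\to\cA^q$ by induction on $q$. By duality and the
five lemma it suffices to consider $\Ext^j(\one,Z)$ for simple $Z$, and such a
$Z$ is an external product. For $q=0$ the claim is just extension of scalars.

Let $q>0$ and $M\in\cS^{q-1}$. Put $\mu=\mu_q+t$ if $q<s$, and $\mu=\nu$ if
$q=s$. By the K\"unneth formula, we have to examine
$$
\Ext^*_{\cS^{q-1}}(\one,M)\ot\Ext^*_{SL_2}(\one,W)\longrightarrow
\Ext^*_{\cA_\mu}(\one,M\ot W^{[\mu]}).
$$
This map is compatible with long exact sequences in $W$. The object $M$ lies at
a level infinitely far below $\mu$. For $W=\nabla(a)$ with $a>0$, both sides
vanish, the right one by Lemma~\ref{l:7}. For $W=\one$, the map is bijective by
induction and the second assertion of Lemma~\ref{l:7}. The composition factors
of $\nabla(a)/L(a)$ have highest weights less than $a$. So the map is bijective
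for all $W$. Passing to the limit over $t$ proves the claim.

Thus $\cS\to\cA$ is fully faithful, and its essential image is closed under
extensions. This image contains the composition factors of the given objects,
and hence the objects themselves. Finally, an $\Ext$ class of positive degree
between two of them comes from $\cS$, where it is killed by an epimorphism.
\end{proof}

An equality in $\cA$ holds in almost all factors, but the set of these factors
depends on the equality. The next lemma removes this dependence for bounded
objects.

\begin{lemma}\label{l:9}
Take finitely many bounded objects of $\cA$ and finitely many morphisms between
direct sums of their tensor products, and fix representatives for them. Call an
expression anything built from these morphisms, identities and symmetries by
composition, tensor products, matrices and $K$-linear combinations. Then there
is a set $\Omega$ in the ultrafilter such that every expression that vanishes
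in $\cA$ vanishes in $\cV_{\nu_i}$ for all $i\in\Omega$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:8} the data lie in the source $\cS$ of a fully faithful
functor~(\ref{eq:6}). Call an object of $\cS$ {\it standard} if it is a direct
sum of external products of objects defined over $K$. The category $\cS$
consists of the finite dimensional comodules over a tensor product of
coalgebras defined over $K$. So each object embeds in a standard one and, by
duality, is a quotient of a standard one.

For each given object $M$ choose an epimorphism $\pi:P\to M$ and a monomorphism
$\iota:M\to I$ with $P$ and $I$ standard. Extend this notation to sums of tensor
products. By~(\ref{eq:1}) there is an epimorphism $u:U\to\one$, with $U$
standard, such that each given $\varphi:M\to M'$ has a lift
$\tilde\varphi:U\ot P\to P'$ satisfying
\begin{equation}\label{eq:7}
\pi'\tilde\varphi=u\ot\varphi\pi .
\end{equation}
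Let $\cD$ be the full additive monoidal category over $K$ generated by the
chosen standard objects. The morphisms $u$, $\iota\pi$ and $\tilde\varphi$
belong to $\cD\ot_K\Lambda$ for a finitely generated $K$-algebra
$\Lambda\subset\KK$. This algebra is finitely presented. So, for almost all
$i$, the $i$th coordinates of its generators define a homomorphism
$\Lambda\to K$. By property~1, for almost all $i$ formula~(\ref{eq:6}) then
defines a monoidal functor $\Psi^i:\cD\ot_K\Lambda\to\cV_{\nu_i}$. Let $\Omega$
consist of those $i$ for which, in addition, the equalities~(\ref{eq:7}) hold,
the $\pi_i$ and $u_i$ are epimorphisms, the $\iota_i$ are monomorphisms, and
$\Psi^i(\iota\pi)=\iota_i\pi_i$. These are finitely many requirements.

For an expression $E:M\to M'$, replace each occurrence of a given morphism by
its lift, using a separate copy of $U$ each time, and apply $u$ to the unused
copies. We get a morphism $\tilde E:U^{\ot m}\ot P\to P'$ of $\cD\ot_K\Lambda$
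with $\pi'\tilde E=u^{\ot m}\ot E\pi$. This equality is a formal consequence
of~(\ref{eq:7}), so it holds at every $i\in\Omega$. If $E=0$, then
$(\iota'\pi')\tilde E=0$ in $\cD\ot_K\Lambda$. Applying $\Psi^i$, we obtain
$u_i^{\ot m}\ot\iota'_iE_i\pi_i=0$, and hence $E_i=0$.
\end{proof}

\section{Existence of solutions}\label{s:4}

We use two results on a finite symmetric tensor category $\cC$ over an
algebraically closed field $L$ of characteristic $p$.
\begin{enumerate}
\item There is a tensor functor from $\cC$ to some $\Ver_{p^l}(L)$
\cite{OAI,CF}.
\item The category $\cC$ is geometrically reductive: for every epimorphism
$Z\to\one$, the map $\Sym^mZ\to\one$ splits for some $m>0$
(\cite[Proposition~4.5]{CFNO}, based on~\cite{C2}).
\end{enumerate}
Write $\langle V\rangle$ for the category of subquotients of sums of tensor
products of $V$ and $V^*$. The following lemma reduces our situation to the
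finite one.

\begin{lemma}\label{l:10}
Let all objects of a tensor category $\cA$ be bounded, and let $a_{n+1}$ kill
$V^{\ot(n+1)}$. Then there is a tensor functor $\cA\to\cU$ such that
$L=\End_\cU(\one)$ is an algebraically closed field and the subcategory
$\langle V\rangle$ of $\cU$ is finite over $L$.
\end{lemma}

\begin{proof}
{\it Step 1.} Call a homomorphism of algebras $O\to\one$ a {\it character}. Let
$y$ be a nonnilpotent element of a commutative algebra $O$ in $\Ind\cA$. It
remains nonzero in some quotient domain $S$. The bounded objects of $\cB_S$
form a tensor category, by Lemma~\ref{l:3}. Over this category $O$ has a
character not killing $y$. Perform this extension successively for all pairs
$(O,y)$, repeat the whole procedure $\omega_1$ times, and let $\cU$ be the
direct limit. Its objects are bounded, so they have finite length. A finitely
generated algebra is given by countably many data, and hence is defined at some
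stage. Therefore:
\begin{itemize}
\item[(N)] An element of a finitely generated commutative algebra in $\Ind\cU$
that is killed by all characters is nilpotent.
\end{itemize}
Applied to quotients of $L[t]$, this shows that $L$ is algebraically closed.

{\it Step 2. We have $\dim\Ext^1_\cU(\one,\one)\le1$.} Let $Y$ be an extension
of $\one$ by $\one$, with inclusion $e:\one\to Y$. Let $\tau$ be the symmetry of
$Y\ot Y$, and suppose that $\im(1-\tau)$ has length one. The exact sequence
$$
\im(1-\tau)\ot\Sym^{m-2}Y\to Y\ot\Sym^{m-1}Y\to\Sym^mY\to0
$$
shows that the lengths $\ell_m$ of $\Sym^mY$ satisfy
$\ell_m\ge2\ell_{m-1}-\ell_{m-2}$. So $\ell_m\ge m+1$. The filtration of
$\Sym^mY$ by powers of $e$ has factors of length at most one, whence
$e^m\ne0$. By~(N) the extension splits.

For odd $p$ the length of $\im(1-\tau)$ is always one. Let $p=2$, so that
$1+\tau$ is a differential. Let $Y$ be an extension of $W=\one\oplus\one$ by
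$\one$. Then $Y\ot Y$ has a filtration with factors $\one$, $W\oplus W$ and
$W\ot W$, whose homology objects are $\one$, $0$ and $W^{(1)}$. The connecting
map $W^{(1)}\to\one$ kills the class of $w\ot w$ for some $w\ne0$. Let $Y_w$ be
the preimage of the line spanned by $w$. By naturality the homology of
$Y_w\ot Y_w$ has length two. So the image of $1+\tau$ on it has length one, and
$Y_w$ splits. Thus any two extension classes are linearly dependent.

{\it Step 3.} Put $\cC=\langle V\rangle$, and let $O=\int^{Z\in\cC}Z^*\ot Z$ be
the Hopf algebra of its fundamental group. We recall its properties
from~\cite[\S8]{De}. It is generated by the image $Y$ of $Z^*\ot Z$ for
$Z=V\oplus V^*$. Its characters form the group $H$ of monoidal automorphisms of
the identity functor of $\cC$. This is a commutative closed subgroup of the
automorphism group of $V$. The $O$-comodules in $\cC$ form a category
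equivalent to $\cC\boxtimes\cC$. If $\cC$ is realized as comodules over a
coalgebra, then $O$ is the image of that coalgebra under the faithful exact
functor $\Ind(\cC\boxtimes\cC)\to\Ind\cC$. In particular, $\cC$ is finite if
$O$ has finite length, and the corresponding algebra $O_1$ of
$\cC_1=\langle Y\rangle$ embeds in $O$.

An element $h\in H$ acts on $Z^*\ot Z$ by $(h_Z^{-1})^*\ot h_Z$. By the coend
relations it acts trivially on $O$, and hence on $\cC_1$. So every character of
$O$ restricts to the counit of $O_1$. By~(N) the augmentation ideal of $O_1$ is
nilpotent. Thus $O_1$ has finite length and $\cC_1$ is finite. Note that
$O\in\Ind\cC_1$.

{\it Step 4. The group $H$ is finite.} Let $Z$ be a composition factor of $V$,
and let $m\le n$ be maximal with $E=a_mZ^{\ot m}\ne0$. By~\cite{DP}, the
algebra $KG(2m)$ acts on $Z^{\ot2m}$ through its image in
$\End((K^m)^{\ot2m})$. So the symmetry of $E\ot E$ is the identity, and
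$\Sym^jE=E^{\ot j}\ne0$ for all $j$. By~(N) there is a nonzero morphism
$E\to\one$. Hence $H$ acts on $Z$ by $m$th roots of unity, and the identity
component of $H$ is unipotent.

Suppose that $H$ is infinite. Then there is a surjective homomorphism of
algebraic groups $\lambda:H\to\mathbb G_a$. Evaluation at characters is an
epimorphism $O[t]\to L[H][t]$ in $\Ind\cC_1$. By geometric reductivity, some
$(t+\lambda)^m$ lifts to a morphism $\one\to O[t]$. Let $q$ be the largest power
of $p$ dividing $m$. The coefficient of $t^{m-q}$ gives a lift
$\chi:\one\to O$ of $\lambda^q$. By~(N), the element
$\Delta\chi-\chi\ot1-1\ot\chi$ is nilpotent. So $\chi^{p^j}$ is primitive for
all large $j$. These elements are linearly independent, since their
restrictions to $H$ are. They define linearly independent self-extensions of
the trivial comodule. But $\Ext^1_{\cC\boxtimes\cC}(\one,\one)$ has dimension
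at most two by Step~2. This is a contradiction.

{\it Step 5.} Let $y:Y\to O$ be the inclusion. The product of the elements
$y-h(y)$ over $h\in H$ is killed by all characters, so it is nilpotent. Hence
some power of $Y$ lies in the sum of the lower powers. Thus $O$ has finite
length, and $\cC$ is finite.
\end{proof}

\begin{teo}\label{t:4}
Let $K$ be algebraically closed. If no power of $g$ is a consequence of
$\Sigma\cup\Alt_n$, then $\Sigma\cup\Alt_n$ has a solution $x$ in
$\Ver_{p^\infty}$ with $g(x)\ne0$.
\end{teo}

\begin{proof}
Take the free additive rigid category on an object $V$ of dimension $n$ with
morphisms $\omega_j:\one\to V^{\ot d_j}$. Its morphisms are linear combinations
of oriented diagrams, and $\Hom(\one,V^{\ot r})=A_r$. Factor out the tensor
ideal generated by $\Sigma$ and by the endomorphism $a_{n+1}$ of
$V^{\ot(n+1)}$. A diagram in which an output of $a_{n+1}$ returns to one of its
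inputs is zero, since the partial trace of $a_{n+1}$ is $(\dim V-n)a_n$. In any
other diagram $\one\to V^{\ot r}$, all outputs of $a_{n+1}$ are external. So
the ideal meets $A_r$ exactly in the consequences of $\Sigma\cup\Alt_n$, and
the powers of $g$ survive.

Now factor out a tensor ideal maximal among those avoiding these powers. We get
an integral category $\cD$. The bounded objects of $\cB(\cD)$ form a tensor
category containing a solution at which $g$ does not vanish. By
Lemma~\ref{l:10} and \cite{OAI,CF}, there is such a solution in
$\Ver_{p^l}(L)$ for some algebraically closed field $L\supset K$.

Embedding $V$ in an injective object does not change which polynomials vanish.
So we may assume that $V$ is the image of a tilting module. By property~4 of
Section~\ref{s:3}, the spaces $\Hom(\one,V^{\ot r})$ are then defined over $K$.
Our requirements on $(\omega_j)$ are polynomial equations and an inequation
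over $K$. By Hilbert's Nullstellensatz they can be satisfied over $K$.
\end{proof}

\section{Finite basis property}\label{s:5}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Suppose that the theorem fails for $\Sigma$. Then there are
$g_1,g_2,\ldots\in\Sigma$ and points $x_1,x_2,\ldots$ such that
\begin{equation}\label{eq:8}
g_j(x_i)=0\quad(j<i),\qquad g_i(x_i)\ne0 .
\end{equation}
Enlarging the underlying objects, we may assume that $x_i$ is carried by an
injective object of $\cV_{\nu_i}$, where $\nu_i\to\infty$. The ultraproduct
$x=(V,\omega_1,\ldots,\omega_k)$ is a point of the category $\cA$ of
Section~\ref{s:3}, and $g_j(x)=0$ for all $j$. It suffices to find one index
$i$ such that every polynomial vanishing at $x$ vanishes at $x_i$, since this
contradicts~(\ref{eq:8}).

The object $V$ is injective, so Lemma~\ref{l:8} allows us to use
Theorem~\ref{t:3}. Put $d=\max d_j$. We choose bounded subobjects
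$M_e\subset R_{[e]}$ successively for $e=d,\ldots,1$. For a set $B$ of $e$
integers, let $M_B\subset R_B$ be obtained from $M_e$ by the increasing
bijection. We require $M_e$ to contain the images of all $\sigma\omega_j$ with
$d_j=e$ and $\sigma\in G(e)$. We also require $M_e\cap R_+^2$ to lie in the
image of the multiplication map
$$
m_e:N_e=\bigoplus_{\varnothing\ne B\subsetneq[e]}M_B\ot M_{[e]\setminus B}
\longrightarrow V^{\ot e}.
$$
Since $M_e\cap R_+^2$ has finite length, this holds once
$M_1,\ldots,M_{e-1}$ are large enough.

Let $\iota_e:M_e\to V^{\ot e}$ be the inclusion, and let $q_e:M_e\to\bar M_e$
be the projection onto the image of $M_e$ in $Q_{[e]}$. Applying~(\ref{eq:1})
twice among bounded objects, we find an epimorphism $u:U\to\one$ with $U$
bounded, and morphisms $s_e:U\ot\bar M_e\to M_e$ and $t_e:U\ot M_e\to N_e$,
such that $q_es_e=u\ot1$ and
\begin{equation}\label{eq:9}
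u\ot\iota_e=\iota_es_e(1\ot q_e)+m_et_e .
\end{equation}
Apply Lemma~\ref{l:9} to $u$, the $q_e$, the $t_e$ and the morphisms
$\one\to M_{d_j}$ induced by the $\sigma\omega_j$. Choose $i\in\Omega$ at which
$u_i$ is an epimorphism and at which the equalities~(\ref{eq:9}) and the
factorizations of the $\sigma\omega_j$ through $\iota_{d_j}$ hold.

Now let $g\in A_r$ be arbitrary. Each monomial of $g$ determines a partition
$\pi$ of $[r]$ into blocks of size at most $d$, and its value at $x$ factors
through $\bigotimes_{B\in\pi}M_B$. Take one copy $U_B$ of $U$ for every nonempty
$B\subset[r]$, and let $\mathbf u:\bigotimes_BU_B\to\one$ be the product of the
maps $u$. We rewrite $\mathbf u\ot g(x)$ by applying~(\ref{eq:9}) to each block
$B$, using the copy $U_B$. In the first summand of~(\ref{eq:9}) we leave the
block alone from then on. In the second it splits into two smaller blocks,
which are treated in the same way. The process terminates, and in each
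resulting term each $U_B$ is used at most once. Collecting terms according to
their final partition, we get
\begin{equation}\label{eq:10}
\mathbf u\ot g(x)=\sum_\pi
\Bigl(\bigotimes_{B\in\pi}\iota_Bs_B\Bigr)(1\ot E_\pi),\qquad
E_\pi:\bigotimes_{B\notin\pi}U_B\to\bigotimes_{B\in\pi}\bar M_B .
\end{equation}
Here the evident symmetries are omitted, and each $E_\pi$ is an expression in
the sense of Lemma~\ref{l:9}. The derivation uses only equalities that hold at
the index $i$. So~(\ref{eq:10}) holds there as well.

Suppose that $g(x)=0$. If some $E_\pi$ is nonzero, let $m$ be the least number
of blocks of such a $\pi$. The right side of~(\ref{eq:10}) maps into $R_+^m$.
By Theorem~\ref{t:3}, its reduction modulo $R_+^{m+1}$ has the components
$u^{\ot m}\ot E_\pi$, with values in
$\bigotimes_{B\in\pi}\bar M_B\subset Q_\pi$. They are not all zero, which is
impossible. Hence every $E_\pi$ vanishes. By Lemma~\ref{l:9} they all vanish at
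$i$, and~(\ref{eq:10}) gives $g(x_i)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Being a consequence is a linear condition, so we may replace $K$ by its
algebraic closure. Take $\Sigma_0$ as in Theorem~\ref{t:2}. If no power of
$g\in\Sigma$ followed from $\Sigma_0\cup\Alt_n$, Theorem~\ref{t:4} would give a
solution of $\Sigma_0$ in $\Ver_{p^\infty}$ that is not a solution of $\Sigma$.
\end{proof}

\begin{sled}
Let $\Sigma_0\subset\Sigma$ be as in Theorem~\ref{t:1}. Then $\Sigma_0$ and
$\Sigma$ have the same solutions on every object $V$, of every tensor category
over $K$, such that $a_mV^{\ot m}=0$ for some $m$.
\end{sled}

\begin{proof}
A point on such an object satisfies some $\Alt_n$, and tensor powers of a
nonzero morphism are nonzero.
\end{proof}

Every object of $\Ver_{p^\infty}$ embeds in the image of a tilting module, and
so is killed by an antisymmetrizer. Thus Theorem~\ref{t:1} in turn implies
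Theorem~\ref{t:2}.

Call a system closed under consequences an {\it ideal}. Call a proper ideal
{\it prime} if, whenever it contains a product of two polynomials in disjoint
variables, it contains one of them.

\begin{sled}
The prime ideals that contain $\Alt_n$ for some $n$, which may depend on the
ideal, form a noetherian space in the Zariski topology.
\end{sled}

\begin{proof}
Given a descending chain of closed sets, apply Theorem~\ref{t:1} to the union
$\Sigma$ of systems defining them. A prime ideal containing
$\Sigma_0\cup\Alt_n$ contains $\Sigma$. So the chain stabilizes.
\end{proof}

{\bf Note.} The exponent in Theorem~\ref{t:1} may depend on $n$, and the proof
gives no bound for the size of $\Sigma_0$. The system $\Alt_n$ enters only
through Theorem~\ref{t:4}. To remove it, it would suffice to prove that theorem
with $\Alt_n$ omitted.

\end{document}
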